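\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{On Levi subalgebras of Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a simple vertex operator algebra and $F$ the annihilator of the Leibniz kernel of $V_1$. Mason and Yamskulna proved that the Levi subalgebras of $F$ are conjugate under $\Aut(V)$ and that their modes satisfy affine commutation relations. We give a short proof which uses only the vertex algebra identities, Schur's lemma and, for conjugacy, Malcev's theorem for Lie algebras. We also reprove their companion theorems on $C_2$-cofinite and shifted theories, and show by example that $F$ cannot be replaced by $V_1$.
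\end{abstract}

\noindent
Contents\\
1.\ Introduction\\
2.\ Levi subalgebras and affine algebras\\
3.\ The $C_2$-cofinite case\\
4.\ Shifted vertex operator algebras\\
4.1.\ The de Rham structure\\
4.2.\ A shifted lattice theory

\section{Introduction}

This paper is about the weight one space of a simple vertex operator algebra (VOA)
\[
V=\bigoplus_{n\geq n_0}V_n,\qquad \dim V_n<\infty .
\]
One calls $V$ \emph{$\N$-graded} if $V_n=0$ for $n<0$, and of \emph{CFT-type} if moreover $V_0=\C\vac$. In the latter case $V_1$ is a Lie algebra under $[ab]=a(0)b$, and its modes represent an affine Lie algebra. In general $V_1$ is only a left Leibniz algebra, and the states $a(k)b$ with $k\geq1$ need not be multiples of the vacuum.

\medskip
The main theorem of Mason and Yamskulna \cite[Theorem 1]{MY1} recovers the affine relations, with no condition on the grading, for a Levi subalgebra $S$ of the annihilator $F$ of the Leibniz kernel. It also says that $S$ is unique up to $\Aut(V)$. Their proof studies the Lie algebra spanned by all modes of $S$ and of $\bigoplus_{n\leq0}V_n$. They find in it a perfect central extension of the loop algebra of $S$, bound the kernel by the second cohomology of the loop algebra, and conclude by a linear independence argument for modes. We know of no other proof in this generality. Later work on the subject, such as \cite{KSY} and \cite{Y}, concerns $\N$-graded vertex algebras.

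\medskip
Section 2 contains our proof of this theorem, and is complete in itself. The Lie algebra of operators, its cohomology and the independence argument are all replaced by one instance of the commutator formula,
\begin{equation}\label{key}
[ab](n+1)=[a(1),b(n)]-(a(1)b)(n).
\end{equation}
Complete reducibility is not needed either. For conjugacy we observe that the second derived algebra of $F$ annihilates the conformal vector, and apply Malcev's theorem there. Three elementary ideas are retained from the earlier work: the containment $[V_1,L(-1)V_0]\subseteq N$, where $N$ is the Leibniz kernel \cite[Lemma 2]{MY1}; writing elements of $S$ as sums of brackets \cite[Lemma 3]{MY1}; and lifting Malcev's theorem through $N$ \cite[Section 3]{MY2}. Our use of (\ref{key}) is akin to the familiar computation of central extensions of current conformal algebras (cf.\ \cite{BKV}).

\medskip
The other two Sections are supplements. In Section 3 we prove the theorem of \cite[Section 7]{MY1} on $\N$-graded, $C_2$-cofinite VOAs, without its hypothesis of self-duality. Integrability is obtained along the lines of Dong and Mason \cite{DM4}. The theorem also places the nilpotent radical of $V_1$ inside the radical of a bilinear form. We did not find an argument for that containment in \cite{MY1}, and we supply one by taking the trace of a commutator.

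\medskip
Section 4 is about shifted VOAs. We streamline the proof of the de Rham theorem of \cite[Section 5]{MY1}. We then answer a question from the Introduction of \cite{MY1}: both parts of the main theorem can fail for Levi subalgebras of $V_1$.

\section{Levi subalgebras and affine algebras}

Let $V=(V,Y,\vac,\omega)$ be a simple VOA over $\C$; negative weights are allowed. Put $D=L(-1)$ and $V_-=\bigoplus_{n<0}V_n$. We use the commutator formula, skew-symmetry and the derivative property \cite{LL}:
\begin{align}
[u(m),v(n)]&=\sum_{i\geq0}\binom{m}{i}(u(i)v)(m+n-i),\label{comm}\\
v(n)u&=\sum_{i\geq0}\frac{(-1)^{n+i+1}}{i!}\,D^i\,u(n+i)v,\label{skew}\\
[D,u(n)]&=(Du)(n)=-n\,u(n-1).\label{der}
\end{align}
Thus zero modes commute with $D$ and are derivations of every product. We say that $a$ \emph{annihilates} $v$ if $a(0)v=0$.

\medskip
The bracket $[ab]=a(0)b$ on $V_1$ satisfies $[ab](0)=[a(0),b(0)]$, so $V_1$ is a left Leibniz algebra. Set
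\[
N=\operatorname{span}\{[ab]+[ba]\mid a,b\in V_1\},\qquad F=\{a\in V_1\mid a(0)N=0\}.
\]
The zero modes of $N$ vanish, so $F$ is a subalgebra containing $N$, and $[FN]=[NF]=0$. Write $F'=[FF]$ and $F''=[F'F']$. A \emph{Levi subalgebra} of a Leibniz algebra is a semisimple Lie subalgebra complementary to the solvable radical. A Levi subalgebra $S$ of $F$ satisfies $S=[SS]$, and hence lies in $F''$.

\begin{theorem}[Mason--Yamskulna]\label{main}
Let $V$ be a simple VOA.
\begin{itemize}
\item[(a)] Any two Levi subalgebras of $F$ are conjugate under $\Aut(V)$.
\item[(b)] If $S$ is a Levi subalgebra of $F$ and $u,v\in S$, then $u(1)v=\alpha(u,v)\vac$ for a scalar $\alpha(u,v)$, and
\[
[u(m),v(n)]=[uv](m+n)+m\,\alpha(u,v)\,\delta_{m+n,0}\,\mathrm{Id}_V\qquad(m,n\in\Z).
\]
\end{itemize}
\end{theorem}

The proof takes three Lemmas, of which the first is standard.

\begin{lemma}\label{ker}
If $D^jv=0$ for some $j\geq1$, then $v\in\C\vac$.
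\end{lemma}

\begin{proof}
By (\ref{der}), $v(k)=0$ for all $k\geq0$. By (\ref{comm}), $v(-1)$ then commutes with every mode, so it is a scalar by Schur's lemma. Apply it to $\vac$.
\end{proof}

\begin{lemma}\label{ann}
$F'$ annihilates $V_-$, and $F''$ annihilates $\omega$.
\end{lemma}

\begin{proof}
Let $x\in DV_0$ and $a,b\in F$. As $x(0)=0$, we have $a(0)x=[ax]+[xa]\in N$, and so $b(0)a(0)x=0$. Hence $F'$ annihilates $DV_0$.

If $c\in F'$ and $w\in V_{-n}$ with $n\geq1$, then $D^{n+1}c(0)w\in c(0)DV_0=0$. Lemma \ref{ker} gives $c(0)w\in\C\vac\cap V_{-n}=0$.

Finally let $a,b\in F'$. By (\ref{skew}),
\[
a(0)\omega=-Da+DL(0)a-\tfrac12D^2L(1)a+\cdots\ \in\ D^2V_0,
\]
because the first two terms cancel. So $b(0)a(0)\omega=0$, and $F''$ annihilates $\omega$.
\end{proof}

\begin{lemma}\label{aff}
Let $S=[SS]$ be a Lie subalgebra of $V_1$ that annihilates $V_-$. Then for $u,v\in S$ we have $u(1)v\in\C\vac$, and $u(k)v=0$ for $k\geq2$.
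\end{lemma}

\begin{proof}
Let $C$ be the commutant of $S$, that is, the space of states $w$ with $w(k)S=0$ for all $k\geq0$. It contains $\vac$ and is stable under $D$. By (\ref{skew}), also $u(k)C=0$ for $u\in S$ and $k\geq0$.

If $w\in V_-$, $a,b\in S$ and $k\geq0$, then $w(k)b\in V_-$, and therefore
\[
w(k)[ab]=a(0)w(k)b-(a(0)w)(k)b=0.
\]
Thus $V_-\subseteq C$. Next, for $u,v\in S$, skew-symmetry shows that $D$ maps the state
\begin{equation}\label{sum}
u(1)v+\sum_{k\geq2}\frac{(-D)^{k-1}}{k!}\,u(k)v
\end{equation}
to $[uv]+[vu]=0$. So (\ref{sum}) lies in $\C\vac$. For $k\geq2$ we have $u(k)v\in V_-\subseteq C$, and it follows that $u(1)v\in C$ too.

Now apply (\ref{key}) to $v$, where $a,b,v\in S$ and $n\geq1$:
\[
[ab](n+1)v=a(1)b(n)v-b(n)a(1)v-(a(1)b)(n)v .
\]
The three terms on the right vanish because $b(n)v$, $a(1)v$ and $a(1)b$ lie in $C$. Since $S=[SS]$, we get $u(k)v=0$ for $k\geq2$, and (\ref{sum}) reduces to $u(1)v$.
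\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (b) follows from Lemmas \ref{ann} and \ref{aff} together with (\ref{comm}).

For (a) we use Malcev's theorem \cite[Chapter I, \S6.8]{B}: any two Levi subalgebras of a finite-dimensional complex Lie algebra are conjugate by $e^{\operatorname{ad}x}$ for some $x$ in that Lie algebra. Let $S_1,S_2$ be Levi subalgebras of $F$. Both lie in $F''$, where they are complementary to a solvable ideal. Their images are therefore Levi subalgebras of the Lie algebra $F''/(F''\cap N)$. So there is $x\in F''$ such that $g=e^{x(0)}$ satisfies
\[
gS_1+N=S_2+N .
\]
The derivation $x(0)$ preserves each $V_n$, and it kills $\omega$ by Lemma \ref{ann}. Hence $g\in\Aut(V)$. Since $N$ is central in $F$, taking derived algebras in the last display gives $gS_1=S_2$.
\end{proof}

\begin{remark}
In \cite{MY1}, $e^{x(0)}$ is shown to fix $\omega$ by way of the assertion that all of $F'$ is primary. The argument for this (loc.\ cit., Lemma 5) applies to elements of $F$ two lemmas that were established for $S$. Working in $F''$ avoids the issue.
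\end{remark}

\section{The $C_2$-cofinite case}

In this Section $V$ is simple, $\N$-graded and $C_2$-cofinite; the last condition means that $C_2(V)=\operatorname{span}\{u(-2)v\}$ has finite codimension. The modes of $V_0$ commute with each other, and $V_0$ is a commutative associative algebra under $a(-1)b$. It is local \cite[Theorem 2]{DM2}. Let $J$ be its maximal ideal, which is nilpotent, and let $\varepsilon:V_0\to V_0/J=\C$ be the quotient map. Define
\[
\langle u,v\rangle=\varepsilon(u(1)v)\qquad(u,v\in V_1).
\]
This form is symmetric by (\ref{skew}); call its radical $R$. When $V$ is self-dual, the form used in \cite{MY1} is $(u(1)v,t)$, where $t$ spans $J^{\perp}\subseteq V_0$. It is a nonzero multiple of ours.

By (\ref{skew}), $N\subseteq DV_0$. So $V_1/DV_0$ is a Lie algebra, acting on each $V_n$ by zero modes. Let $N_1\subseteq V_1$ be the preimage of its nilpotent radical, that is, of the intersection of the kernels of its finite-dimensional irreducible representations.

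\begin{theorem}\label{c2}
Let $V_1=S\oplus B$, with $B$ the solvable radical and $S$ a Levi subalgebra with simple ideals $\g_1,\dots,\g_s$.
\begin{itemize}
\item[(a)] $u(1)v\in\C\vac$ for $u,v\in S$, the form $\langle\ ,\ \rangle$ is nondegenerate on $S$, and $N_1\subseteq R\subseteq B$.
\item[(b)] The vertex subalgebra generated by $S$ is isomorphic to $L_{\hat\g_1}(k_1,0)\otimes\cdots\otimes L_{\hat\g_s}(k_s,0)$ for positive integers $k_i$.
\end{itemize}
\end{theorem}

Cofiniteness is used only in the next Lemma. Let $E_p$ be the span of the monomials
\begin{equation}\label{mon}
v_1(-1-m_1)\cdots v_r(-1-m_r)\vac\qquad(v_i\in V,\ m_i\geq0)
\end{equation}
with $\sum m_i\geq p$. For any vertex algebra, $E_1=C_2(V)$, and $\bigoplus_pE_p/E_{p+1}$ is a commutative associative algebra under the $(-1)$st product, with a derivation $\partial$ of degree one induced by $D$ \cite[Theorem 2.12, Corollary 3.6]{L2}.

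\begin{lemma}\label{nil}
Let $I\subseteq V_1$ be a subspace such that, on each $V_n$, all sufficiently long products of zero modes of $I$ vanish. Then for all large $n$,
\[
a_1(k_1)\cdots a_n(k_n)V_n=0\qquad(a_i\in I,\ k_i\geq0).
\]
\end{lemma}

\begin{proof}
Choose $d$ with $V=V_{\leq d}+C_2(V)$. We first derive the spanning set of \cite{GN} and \cite{L2}. Put $p=\sum m_i$. Up to a nonzero scalar, the class of (\ref{mon}) in $E_p/E_{p+1}$ is $\prod\partial^{m_i}\bar v_i$, where $\bar v_i\in V/C_2(V)$. If an exponent $m\geq1$ is repeated, the Leibniz rule for $\partial^{2m}(\bar u\bar v)$ rewrites this product in terms of products with the same $p$ and larger $\sum m_i^2$. The process stops because $\sum m_i^2\leq p^2$. Factors with exponent $0$ can then be multiplied together. Since $E_{n+1}\cap V_n=0$, it follows that $V_n$ is spanned by monomials (\ref{mon}) with homogeneous $v_i\in V_{\leq d}$ and distinct $m_i$. For these, $r(r-1)/2\leq n$, so $r\leq1+\sqrt{2n}$.

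Positive modes of $I$ lower the weight, so by hypothesis there is $\ell$ such that any product of $\ell$ nonnegative modes of $I$ kills $V_{\leq d}$. For $k\geq0$, the operator $a(k)$ kills $\vac$, and $[a(k),v(m)]$ is a combination of modes of the states $a(i)v$ with $i\geq0$. Applying $n$ such operators to (\ref{mon}) therefore gives a combination of monomials in which $n$ nonnegative modes of $I$ have been distributed among $v_1,\dots,v_r$. If $n\geq\ell(1+\sqrt{2n})$, some $v_i$ receives at least $\ell$ of them.
\end{proof}

\begin{proposition}\label{rad}
$N_1\subseteq R$.
\end{proposition}

\begin{proof}
Let $X\subseteq\bigoplus_nV_n^*$ be the span of the functionals
\begin{equation}\label{fun}
\varphi\circ a_1(1)\cdots a_r(1)\in V_r^*\qquad(\varphi\in V_0^*,\ a_i\in N_1,\ r\geq0).
\end{equation}
The ideal $N_1$ annihilates the composition factors of each $V_n$, so Lemma \ref{nil} applies to it. Hence $0<\dim X<\infty$.

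Let modes act on functionals by composition on the right. For $a\in N_1$, $b\in V_1$ and $w\in V_0$, (\ref{comm}) and (\ref{der}) give
\begin{align}
[b(0),a(1)]&=[ba](1),\qquad [w(-1),a(1)]=-(a(0)w)(0)=(Da(0)w)(1),\label{r1}\\
[a(1),b(-1)]&=[ab](0)+(a(1)b)(-1).\label{r2}
\end{align}
Clearly $X$ is stable under $a(1)$. It is stable under $b(0)$ and $w(-1)$ by (\ref{r1}), since $[ba]$ and $Da(0)w$ lie in $N_1$. It is then stable under $b(-1)$ by (\ref{r2}), since $\varphi\circ b(-1)=0$.

Write $a(1)b=\langle a,b\rangle\vac+j$ with $j\in J$. The operator $[ab](0)$ is nilpotent on $X$ because $[ab]\in N_1$. The operator $j(-1)$ is nilpotent on $V_0$, and it commutes with each $[j(-1),a_i(1)]$, which is a mode of $V_0$ by (\ref{r1}). So a high power of $j(-1)$ kills (\ref{fun}), and $j(-1)$ is nilpotent on $X$ as well. Taking the trace of (\ref{r2}) on $X$ now gives $0=\langle a,b\rangle\dim X$.
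\end{proof}

\begin{proof}[Proof of Theorem \ref{c2}]
Since $V_-=0$, Lemma \ref{aff} applies to $S$. So $u(1)v=\langle u,v\rangle\vac$ on $S$, and the modes of $S$ satisfy the affine relations. A derivation of $V_0$ kills $\vac$ and preserves the nilradical $J$. Hence
\begin{equation}\label{inv}
\langle[uv],w\rangle+\langle v,[uw]\rangle=\varepsilon(u(0)v(1)w)=0\qquad(u,v,w\in V_1).
\end{equation}
The $\g_i$ are therefore mutually orthogonal, and each $\hat\g_i$ acts at some level $k_i\in\C$.

Let $e,h,f\in\g_i$ be an $sl_2$-triple for the highest root. The state $e(-1)^n\vac\in V_n$ is killed by $e(0)$ and has $h(0)$-eigenvalue $2n$. For large $n$ it is also killed by $f(0)^n$, by Lemma \ref{nil} with $I=\C f$. It is then zero, by the representation theory of $sl_2$. Take the least $n$ with $e(-1)^n\vac=0$, and note that $n\geq2$. From
\[
0=f(1)e(-1)^n\vac=n(k_i-n+1)\,e(-1)^{n-1}\vac
\]
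we get $k_i=n-1\geq1$. In particular the form is nondegenerate on $S$.

At a positive integral level $k$, the state $e(-1)^{k+1}\vac$ generates the maximal submodule of the vacuum module \cite[Corollary 10.4]{K}. So the vertex algebra generated by $S$ is a nonzero quotient of the simple vertex algebra $\bigotimes_iL_{\hat\g_i}(k_i,0)$. This proves (b).

In view of Proposition \ref{rad}, it remains to show that $R\subseteq B$. By (\ref{inv}) and $N\subseteq N_1\subseteq R$, the radical $R$ is a two-sided ideal. We have $R+B=S_0\oplus B$, where $S_0=S\cap(R+B)$ is an ideal of $S$. As $S_0=[S_0S_0]$, its image in the solvable algebra $(R+B)/R$ is zero. Thus $S_0\subseteq R\cap S=0$.
\end{proof}

\begin{remark}
If $V$ is also self-dual and of CFT-type, then $R=0$, and Proposition \ref{rad} says that $V_1$ is reductive. Dong and Mason \cite{DM1} proved this by modular invariance, assuming in addition that $V$ is rational.
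\end{remark}

\section{Shifted vertex operator algebras}

Let $(W,Y,\vac,\omega')$ be a VOA of CFT-type and let $h\in W_1$. If $\omega=\omega'+Dh$ defines another VOA structure on the same vertex algebra, this is called the \emph{shift} $W^h$ \cite{DM3}. Its Virasoro operators are $L(n)=L'(n)-(n+1)h(n)$.

\subsection{The de Rham structure}

Suppose that $W$ is self-dual, and that $V=W^h$ is simple, $\N$-graded and self-dual, with nondegenerate invariant form $(\ ,\ )$. Let $A^\lambda$ be the $\lambda$-eigenspace of $h(0)$ on $V_0$, and write $h(1)h=(\nu/2)\vac$. The computation in the next proof is a special case of the one in \cite[Section 5]{MY1}. The saving is that no prior structure theory of $V_0$ is required.

\begin{theorem}[Mason--Yamskulna]
$V_0=\bigoplus_{\lambda\in\Z_{\geq0}}A^\lambda$ is a graded algebra with $A^0=\C\vac$. The form pairs $A^\lambda$ and $A^\mu$ perfectly if $\lambda+\mu=\nu$, and trivially otherwise. The space $A^\nu$ has dimension one and is the unique minimal ideal of $V_0$.
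\end{theorem}

\begin{proof}
The operator $L'(0)$ commutes with $L(0)$ and equals $h(0)$ on $V_0$. So $A^\lambda=V_0\cap W_\lambda$, which gives the first sentence. Since $h(0)h=0$, we have $h\in V_1$. Self-duality of $W$ gives $L'(1)h=0$ \cite{L1}, so $L(1)h=-\nu\vac$. Invariance of the form now yields
\[
(a,b)=(a(-1)b,\vac),\qquad (h(0)a,\vac)=-(a,L(1)h)=\nu\,(a,\vac)\qquad(a,b\in V_0).
\]
These identities and nondegeneracy give the second sentence. In particular $\dim A^\nu=1$, and $A^\lambda=0$ for $\lambda>\nu$. Let $0\neq a\in V_0$ have lowest component $a_\lambda$, and choose $b\in A^{\nu-\lambda}$ with $(a_\lambda,b)\neq0$. Then $a(-1)b=a_\lambda(-1)b$ spans $A^\nu$, so every nonzero ideal contains the ideal $A^\nu$.
\end{proof}

\subsection{A shifted lattice theory}

By Lemma \ref{aff}, the conclusion of Theorem \ref{main}(b) holds for any Levi subalgebra of $V_1$ that annihilates $V_-$. For $\N$-graded $V$ this is known (\cite[Section 7]{MY1}, \cite{Y}). Some hypothesis is needed, as the following example shows.

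Let $L=\Z\gamma\perp\Z\beta$ with $(\gamma,\gamma)=2$ and $(\beta,\beta)=4$. Let $V$ be the shift of the lattice theory $V_{\Z\gamma}\otimes V_{\Z\beta}$ by $h=\beta(-1)\vac$. This is a simple, self-dual, regular VOA \cite{DM3}.

\begin{proposition}
For this $V$, both parts of Theorem \ref{main} become false if $F$ is replaced by $V_1$.
\end{proposition}

\begin{proof}
The states of charge $n\beta$ have lowest weight $2n^2-4n$, so only $n=0,1,2$ contribute to $V_1$. The contribution of $n=0$ is $S\oplus\C h$, where $S=(V_{\Z\gamma})_1\cong sl_2$. Those of $n=1,2$ span a nilpotent ideal. Hence $S$ is a Levi subalgebra of $V_1$.

For $u\in S$ put $\psi(u)=u\otimes e^\beta\in V_{-1}$ and $\tilde u=u+D^2\psi(u)\in V_1$. As $\tilde u(0)=u(0)$, we have $[\tilde u\tilde v]=[uv]+D^2\psi([uv])$. So $\tilde S=\{\tilde u\mid u\in S\}$ is also a Levi subalgebra.

Take $x,e\in S$ from a standard basis, with $[xe]=2e$ and $x(k)e=e(k)x=0$ for $k\geq1$. The series $Y(\psi(x),z)\psi(e)$ has no pole, because $Y(e^\beta,z)e^\beta$ is divisible by $z^4$. So by (\ref{skew}) and (\ref{der}),
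\[
\tilde x(2)\tilde e=x(2)D^2\psi(e)+(D^2\psi(x))(2)e=2x(0)\psi(e)-2e(0)\psi(x)=8\psi(e)\neq0.
\]
The affine relations would force $\tilde x(2)\tilde e=0$. They therefore fail for $\tilde S$. They hold for $S$, so no automorphism of $V$ maps $S$ to $\tilde S$.
\end{proof}

\begin{thebibliography}{DM4}

\bibitem[BKV]{BKV} B. Bakalov, V. Kac and A. Voronov, Cohomology of conformal algebras, Comm. Math. Phys. 200 (1999).

\bibitem[B]{B} N. Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 1--3}, Springer, 1989.

\bibitem[DM1]{DM1} C. Dong and G. Mason, Rational vertex operator algebras and the effective central charge, Int. Math. Res. Not. (2004); arXiv:math/0201318.

\bibitem[DM2]{DM2} C. Dong and G. Mason, Local and semilocal vertex operator algebras, J. Algebra 280 (2004).

\bibitem[DM3]{DM3} C. Dong and G. Mason, Shifted vertex operator algebras, Math. Proc. Cambridge Philos. Soc. 141 (2006).

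\bibitem[DM4]{DM4} C. Dong and G. Mason, Integrability of $C_2$-cofinite vertex operator algebras, Int. Math. Res. Not. (2006); arXiv:math/0601569.

\bibitem[GN]{GN} M. Gaberdiel and A. Neitzke, Rationality, quasirationality and finite $W$-algebras, Comm. Math. Phys. 238 (2003).

\bibitem[K]{K} V. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[KSY]{KSY} A. Keene, C. Soltermann and G. Yamskulna, On $\N$-graded vertex algebras associated with Gorenstein algebras, arXiv:2412.07918.

\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to Vertex Operator Algebras and Their Representations}, Birkh\"auser, 2004.

\bibitem[L1]{L1} H. Li, Symmetric invariant bilinear forms on vertex operator algebras, J. Pure Appl. Algebra 96 (1994).

\bibitem[L2]{L2} H. Li, Abelianizing vertex algebras, Comm. Math. Phys. 259 (2005); arXiv:math/0409140.

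\bibitem[MY1]{MY1} G. Mason and G. Yamskulna, On the structure of $\N$-graded vertex operator algebras, arXiv:1310.0545.

\bibitem[MY2]{MY2} G. Mason and G. Yamskulna, Leibniz algebras and Lie algebras, SIGMA 9 (2013), 063; arXiv:1201.5071.

\bibitem[Y]{Y} G. Yamskulna, Affine and lattice structures in regular $\N$-graded vertex operator algebras with Gorenstein $V_0$, arXiv:2609.22780.

\end{thebibliography}

\end{document}
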